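\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{bk}{Theorem}
\numberwithin{equation}{section}

\title[weakly coupled random energy models]{Overlap synchronisation in weakly coupled random energy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We couple several GREMs of size $N$ by a Gaussian interaction with variance of order $z_N$, and show that their overlaps synchronise if and only if $z_N\to\infty$, however slowly. For $1\ll z_N\ll\sqrt N$, the synchronisation defect of two levels freezing at the same $\beta_c<\beta$ is asymptotic to $2R/(\beta\beta_cz_N)$, where $R$ is their effective resistance in the network of the couplings. We also compute the crossover at $z_N\asymp\sqrt N$.

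\vspace{0.5cm}
\noindent{\bf MSC:} 82B44, 60G15, 60K35.
\end{abstract}

\pagestyle{plain}
\maketitle

\section{Introduction}

The overlaps of interacting mean-field spin glasses are expected to be non-decreasing functions of a single random variable. This is known as {\em overlap synchronisation}, or locking. Panchenko \cite{pan} proved it for a perturbed multi-species Sherrington-Kirkpatrick (SK) model. Genovese and Tantari \cite{GT} proved it for generalised random energy models (GREMs) coupled by an interaction as large as the energy itself. Much weaker interactions are also of interest, for instance between samples touching along a surface. Franz, Parisi and Ricci-Tersenghi \cite{FPR} have argued that the accuracy of locking in this regime governs finite-size corrections and the decay of correlations in spin glasses.

Here we take the model of \cite{GT} and let the variance of the interaction have any order up to $N$. We find the exact threshold for synchronisation and the leading asymptotics of the probability that it fails. The latter is described by an electrical network.

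Let us describe the model. There are $M\geq2$ trees, of depths $K_1,\dots,K_M$, and $I$ is the set of all their levels $i=(\kappa,j)$, $1\leq j\leq K_\kappa$. The {\em ancestors} of $(\kappa,j)$ are the levels $(\kappa,j')$ with $j'<j$. A configuration is a vector $\sigma=(\mu_i)_{i\in I}$ with $\mu_i\in\{1,\dots,2^{\varsigma_iN}\}$, where $\varsigma_i>0$, $\sum_i\varsigma_i=1$ and integer parts are omitted. At the level $i=(\kappa,j)$ it visits the vertex $\ell_i:=(\mu_{(\kappa,1)},\dots,\mu_{(\kappa,j)})$. We fix numbers $a_i>0$ and a set of {\em bonds}, that is, pairs $e=\{i,k\}$ of levels of different trees, with weights $c_e=c_{ik}>0$. For the other pairs $c_{ik}:=0$. The Hamiltonian is
\begin{equation}\label{eq:H}
H_N(\sigma):=-\sum_{i\in I}\sqrt{a_iN}\,J^i_{\ell_i}-\sum_{e=\{i,k\}}\sqrt{c_ez_N}\,J^e_{\ell_i\ell_k}\,,
\end{equation}
where the $J$'s are independent standard Gaussians and $z_N\geq0$. We always assume that $z_N/N$ has a finite limit. The case of \cite{GT} is $z_N=N$.

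Fix $\beta>0$ and let $Z_N:=\sum_\sigma e^{-\beta H_N(\sigma)}$. We write $P_N$ for the joint law of the disorder and of independent samples (replicas) from the Gibbs measure, and $\av{\cdot}$ for the expectation under $P_N$. The symbols $\PP,\E$ refer to the disorder alone. Two replicas agree on the set of levels
$$
S=S(\sigma,\sigma'):=\{i\in I\,:\,\ell_i=\ell'_i\}\,.
$$
Given $0=q^{(\kappa)}_0<\dots<q^{(\kappa)}_{K_\kappa}=1$, the $\kappa$-th overlap $q_\kappa$ equals $q^{(\kappa)}_j$ when $S$ contains exactly $j$ levels of the $\kappa$-th tree. The limits $m_i:=\lim_NP_N(i\notin S)$ exist (Lemma \ref{L1}), so $q_\kappa$ has a limiting distribution function $x_\kappa$. For $z_N=o(N)$ it is that of the uncoupled GREM. We measure the lack of synchronisation of two levels by the {\em defect}
\begin{align*}
\Delta_N(i,k)&:=\min\big(P_N(i\in S),P_N(k\in S)\big)-P_N(i\in S,\,k\in S)\\
&\phantom{:}=\min\big(P_N(i\in S,\,k\notin S),P_N(k\in S,\,i\notin S)\big)\,.
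\end{align*}

The first result holds for all values of the parameters.

\begin{theorem}\label{T1}
\begin{enumerate}[i)]
\item If $z_N\to\infty$, then $\Delta_N(i,k)\to0$ for every bond $\{i,k\}$. If moreover all pairs of levels of different trees are bonds, then, with $\upsilon$ uniform on $[0,1]$,
\begin{equation}\label{eq:sync}
(q_1,\dots,q_M)\overset{d}{\longrightarrow}\big(x_1^{-1}(\upsilon),\dots,x_M^{-1}(\upsilon)\big)\,,
\end{equation}
and the array of the total overlaps $M^{-1}\sum_\kappa q_\kappa$ converges in law to that of a Ruelle cascade.
\item If $\liminf_Nz_N<\infty$, then \eqref{eq:sync} fails as soon as two of the laws $x_\kappa$ are not point masses.
\end{enumerate}
\end{theorem}

The second result gives the size of the defect. Put $\beta_i:=\sqrt{2\varsigma_i\log2/a_i}$. When these numbers increase strictly along each tree, the level $i$ of the uncoupled model freezes at $\beta_i$. Levels of different trees may freeze together, as always happens for identical trees. A {\em cluster} is a connected component of the graph on $I$ formed by the bonds $\{i,k\}$ with $\beta_i=\beta_k$.

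Let $V$ be a cluster and $\beta_V$ the common value of $\beta_i$ on it. We view $V$ as an electrical network with conductances $c_e$, and denote by $R_{ik}$ the effective resistance. For $A\subset V$ and $\eta\in\R^V$ we set
$$
T(A):=\sum_{\text{spanning trees }\mathsf t\text{ of }A}\ \prod_{e\in\mathsf t}c_e\,,\qquad c(A):=\sum_{e\subset A}c_e\,,\qquad\eta_A:=\sum_{i\in A}\eta_i\,.
$$
Thus $T(A)=1$ for a singleton and $T(A)=0$ if $A$ is disconnected. We call $A$ {\em proper} if $A\neq\emptyset,V$. To describe the crossover we need the polytope and the faces
$$
\Pi:=\{\eta\,:\,\eta_V=c(V),\ \eta_A\geq c(A)\ \ \forall A\subset V\}\,,\qquad\Pi_A:=\{\eta\in\Pi\,:\,\eta_A=c(A)\}\,.
$$
On $\Pi$ we use the Lebesgue measure $d\eta$ in all the coordinates but one. On $\Pi_A$, for $A$ proper, we use the Lebesgue measure $d_A\eta$ in all the coordinates but one of $A$ and one of $V\setminus A$ (a unit mass if none is left). Finally
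$$
Q(\eta):=\frac{\beta_V^2}{8}\sum_{i\in V}\frac{(\eta_i+d_i)^2}{a_i}\,,\qquad d_i:=\sum_{k\,:\,\beta_k<\beta_V}c_{ik}\,.
$$

\begin{theorem}\label{T2}
Assume that $1\ll z_N\ll N$, that the $\beta_i$ increase strictly along each tree, and that $\beta\neq\beta_i$ for all $i$. Let $V$ be a cluster with $|V|\geq2$ and $\beta_V<\beta$, and let $A\subset V$ be proper.
\begin{enumerate}[i)]
\item If $z_N^2/N\to0$, then for all distinct $i,k\in V$
\begin{equation}\label{eq:res}
\lim_Nz_NP_N(S\cap V=A)=\frac{2}{\beta\beta_V}\,\frac{T(A)\,T(V\setminus A)}{T(V)}\,,\qquad\lim_Nz_N\Delta_N(i,k)=\frac{2R_{ik}}{\beta\beta_V}\,.
\end{equation}
\item If $z_N^2/N\to\lambda\in(0,\infty)$, then
\begin{equation}\label{eq:cross}
\lim_Nz_NP_N(S\cap V=A)=\frac{2}{\beta\beta_V}\,\frac{\int_{\Pi_A}e^{-\lambda Q}\,d_A\eta}{\int_\Pi e^{-\lambda Q}\,d\eta}\,.
\end{equation}
\item If $z_N^2/N\to\infty$, then $z_N\Delta_N(i,k)\to0$ for every bond $\{i,k\}\subset V$.
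\end{enumerate}
Moreover, for every bond $\{i,k\}$ with $\beta_i<\beta_k<\beta$ there are $C,b>0$ such that $\Delta_N(i,k)\leq Ce^{-bz_N}$.
\end{theorem}

Coupled REMs go back to \cite{FPV}. For $z_N=N$ the model is one of the non-hierarchical GREMs of Bolthausen and Kistler \cite{BK1,BK2}, who computed the free energy and proved ultrametricity under irreducibility conditions, and \eqref{eq:sync} is the theorem of \cite{GT}. Below the extensive scale, the closest rigorous result we know is due to Arguin and Kistler \cite{AK}: for two REMs, an interaction with variance of order $\log N$ already produces ultrametricity. Theorem \ref{T1} replaces $\log N$ by any diverging sequence, for any number of trees, and shows that this is optimal. The method of \cite{pan} covers far more general models, but its perturbation has variance much larger than $\sqrt N$, with parameters that must be averaged or suitably chosen. The recent perturbation-free result of Engler and Ko \cite{EK} uses an extensive coupling to a Ruelle cascade.

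We know of no earlier result like Theorem \ref{T2}. The two scales $z_N\asymp1$ and $z_N\asymp\sqrt N$ were predicted in \cite{FPR} for a pair of SK-type systems, by heuristic and numerical arguments. Our theorems establish this scenario for random energy models, with a different exponent. They make no claim about the SK model.

\section{More on the Model}

The simplest example consists of two identical REMs: $M=2$, $K_1=K_2=1$, $\varsigma_i=1/2$ and $a_i=c_e=1$. Both freeze at $\beta_c=\sqrt{\log2}$. The overlaps take values in $\{0,1\}$ and by symmetry $\av{(q_1-q_2)^2}$ is twice the defect. The polytope is the segment $\{(s,1-s):s\in[0,1]\}$, and its faces are the two endpoints. For $\beta>\beta_c$ our results read as follows.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{c|c}
$z_N$&$\av{(q_1-q_2)^2}$\\ \hline
$O(1)$&bounded away from $0$\\ \hline
$1\ll z_N\ll\sqrt N$&$\sim4/(\beta\beta_cz_N)$\\ \hline
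$z_N\sim\sqrt{\lambda N}$&$\sim4\big(\beta\beta_cz_N\int_0^1e^{\lambda\beta_c^2s(1-s)/4}\,ds\big)^{-1}$\\ \hline
$\sqrt N\ll z_N\ll N$&$o(1/z_N)$\\ \hline
\end{tabular}
\end{center}
\medskip

With more components the geometry of the bonds matters. For identical REMs with unit bonds, $R_{ik}=|i-k|$ on a path and $R_{ik}=2/M$ on the complete graph. On a box of $\mathbb Z^d$ the largest resistance stays bounded as the box grows if and only if $d\geq3$ (here $N\to\infty$ is taken first). In the regime of \eqref{eq:res} the bonds leaving a cluster play no role, and strengthening a bond inside it never increases the limiting defect.

The polytope has a simple heuristic meaning. Let $L:=\beta\beta_Vz_N/2$. To profit from a bond $e\subset V$, the Gibbs measure selects vertices whose own log-weights fall short of the maximum by a total amount $Lc_e$. Since the two ends of the bond freeze at the same temperature, this loss can be shared between them in any proportion at no cost. The vector of the losses, in units of $L$, is therefore uniform on $\Pi$. Two replicas can agree exactly on $A$ only if the energy collected in $A$ is nearly maximal, which means that the losses lie within a distance of order $1/L$ from $\Pi_A$. So the defect is a ratio of surface to volume. At $z_N\asymp\sqrt N$ the curvature of the Gaussian density becomes visible, and produces the weight $e^{-\lambda Q}$.

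We now collect the known facts used in the proofs. The polytope $\Pi$ is the graphical zonotope \cite[Proposition 6.3]{post}
\begin{equation}\label{eq:zono}
\Pi=\Big\{\sum_{e=\{i,k\}\subset V}c_e\big(s_e\mathbf e_i+(1-s_e)\mathbf e_k\big)\,:\,s_e\in[0,1]\Big\}\,,
\end{equation}
where $(\mathbf e_i)$ is the standard basis. It has dimension $|V|-1$, as $V$ is connected. The volume of a zonotope is the sum of the volumes of the parallelepipeds spanned by its generators \cite{shep}, and here the non-degenerate ones correspond to spanning trees. A point of \eqref{eq:zono} lies in $\Pi_A$ exactly when each bond between $A$ and $V\setminus A$ gives all its weight to its end outside $A$. Hence $\Pi_A$ is a translate of the product of the zonotopes of $A$ and of $V\setminus A$, and
\begin{equation}\label{eq:vol}
\int_\Pi d\eta=T(V)\,,\qquad\int_{\Pi_A}d_A\eta=T(A)\,T(V\setminus A)\,.
\end{equation}
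These are the weights of the two-component spanning forests studied in \cite{KKW}. Kirchhoff's formula (see \cite[Chapter 4]{LP}) states that
\begin{equation}\label{eq:kirch}
R_{ik}=\sum_{A\,:\,i\in A,\,k\notin A}\frac{T(A)\,T(V\setminus A)}{T(V)}\,.
\end{equation}

Lastly we need the free energy. If $\alpha$ is a level or a bond, let $\bar\alpha\subset I$ consist of its levels and their ancestors. In our notation \cite[Theorem 1 and Proposition 4]{BK1} give the following.

\begin{bk}[Bolthausen and Kistler]
If for each $\alpha$ the corresponding term of $\beta H_N$ has variance $g_\alpha^2N$, with $g_\alpha\geq0$ fixed, then $\lim_NN^{-1}\E\log Z_N$ equals
\begin{equation}\label{eq:BK}
\log2+\max\Big\{\sum_\alpha\Big(g_\alpha s_\alpha-\frac{s_\alpha^2}{2}\Big)\,:\,s_\alpha\geq0,\ \sum_{\bar\alpha\subset B}s_\alpha^2\leq2\log2\sum_{i\in B}\varsigma_i\ \ \forall B\subset I\Big\}\,.
\end{equation}
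\end{bk}

\section{Proofs}

We write $z=z_N$ and $-\beta H_N=\sum_iX_i+\sum_eX_e$, where the terms have variances $v_i:=\beta^2a_iN$ and $v_e:=\beta^2c_ez$. The letters $C,b$ denote positive constants independent of $N$.

For a level or a bond $\alpha$, put $\theta^l_\alpha:=X_\alpha(\sigma^l)/v_\alpha$. Let $1^\alpha_{ll'}$ be the indicator that the replicas $\sigma^l,\sigma^{l'}$ agree on all the levels of $\alpha$. Suppose that $f$ depends on the overlaps of $\sigma^1,\dots,\sigma^n$ and smoothly on their variables $\theta$, with polynomially bounded derivatives. Gaussian integration by parts gives, for $l\leq n$,
\begin{equation}\label{eq:ibp}
\av{\theta_\alpha^lf}=\Big\langle f\Big(\sum_{l'=1}^n1^\alpha_{ll'}-n1^\alpha_{l,n+1}\Big)\Big\rangle+\frac1{v_\alpha}\sum_{l'=1}^n\Big\langle1^\alpha_{ll'}\frac{\partial f}{\partial\theta_\alpha^{l'}}\Big\rangle\,.
\end{equation}
Taking for $f$ an odd power of $\theta^1_\alpha$, we see that each moment of $\theta^1_\alpha$ is bounded uniformly in $N$, as long as $v_\alpha\geq1$.

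\subsection{The threshold}

\begin{lemma}\label{L1}
For each level $i$ there is a number $m_i$, depending on $(z_N)$ only through $t:=\lim_Nz_N/N$, such that $\av{(\theta_i^1-m_i)^2}\to0$ and $P_N(i\notin S)\to m_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:ibp}, $0\leq\partial_{v_e}\E\log Z_N\leq1/2$, so replacing $z$ by $tN$ does not change the limiting free energy. By Gaussian concentration $N^{-1}\log Z_N$ then converges in probability to \eqref{eq:BK}, with $g_i=\beta\sqrt{a_i}$ and $g_e=\beta\sqrt{c_et}$. The maximiser $s^*$ is unique by strict concavity, hence \eqref{eq:BK} is differentiable in $g_i$ with derivative $s_i^*$. Set $m_i:=s^*_i/g_i$.

Let $Z_N(\tau)$ be the partition function with $X_i$ multiplied by $1+\tau$. For $\tau>0$ the Gibbs probability of $\pm(\theta^1_i-m_i)>\eps$ is at most $e^{-\tau\eps v_i\mp\tau m_iv_i}Z_N(\pm\tau)/Z_N$. The logarithm of this bound, divided by $N$, converges in probability to $-\tau\eps g_i^2+o(\tau)$, which is negative for small $\tau$. So $\theta_i^1\to m_i$ in probability, and in $L^2$ by the moment bounds. Finally $\av{\theta^1_i}=P_N(i\notin S)$ by \eqref{eq:ibp}.
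\end{proof}

From \eqref{eq:ibp} and Lemma \ref{L1} we obtain the Ghirlanda-Guerra identities \cite{GG} for each level:
\begin{equation}\label{eq:GG}
n\av{f\,1^i_{l,n+1}}=\Big\langle f\Big(\sum_{l'=1}^n1^i_{ll'}-m_i\Big)\Big\rangle+o(1)\,.
\end{equation}
Here $f$ is a function of the overlaps of $n$ replicas. When $z\to\infty$ it may also depend polynomially on the bond variables $\theta_e^l$.

We do not have \eqref{eq:GG} for a bond, since a sub-extensive term is invisible in the free energy. We shall add replicas one at a time, as is customary with these identities \cite{book}, and use the positivity of a square in place of the concentration of $\theta_e$.

\begin{proof}[Proof of Theorem \ref{T1}]
i) Let $e=\{i,k\}$ be a bond with $m_i\leq m_k$. By \eqref{eq:ibp} we have $\av{\theta_e^1}=1-P_N(i\in S,k\in S)$, so $\Delta_N(i,k)=\av{\theta^1_e}-m_k+o(1)$. Suppose by contradiction that $\av{\theta_e^1}\to m>m_k$ along a subsequence.

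Let $\mathcal B_n$ be the event that the first $n$ replicas have the same $\ell_k$ and pairwise different $\ell_i$. Then
$$
1_{\mathcal B_{n+1}}=1_{\mathcal B_n}\Big(1^k_{1,n+1}-\sum_{l=1}^n1^e_{l,n+1}\Big)\,.
$$
Put $\bar\theta_n:=n^{-1}\sum_{l\leq n}\theta_e^l$ and let $f$ be either $1$ or $\bar\theta_n-m$. We apply \eqref{eq:GG} to the level $k$ and \eqref{eq:ibp} to the bond $e$, with the test function $f1_{\mathcal B_n}$. The last term in \eqref{eq:ibp} is $O(1/z)$, so
\begin{align*}
\av{f1_{\mathcal B_n}1^k_{1,n+1}}&=\Big(1-\frac{m_k}{n}\Big)\av{f1_{\mathcal B_n}}+o(1)\,,\\
\sum_{l=1}^n\av{f1_{\mathcal B_n}1^e_{l,n+1}}&=\av{f1_{\mathcal B_n}(1-\bar\theta_n)}+o(1)\,.
\end{align*}
Subtracting,
\begin{equation}\label{eq:rec}
\av{f1_{\mathcal B_{n+1}}}=\Big\langle f1_{\mathcal B_n}\Big(\bar\theta_n-\frac{m_k}{n}\Big)\Big\rangle+o(1)\,.
\end{equation}
Along a further subsequence, the limits $p_n:=\lim P_N(\mathcal B_n)$ and $r_n:=\lim\av{(\bar\theta_n-m)1_{\mathcal B_n}}$ exist for all $n$, with $p_1=1$ and $r_1=0$. By symmetry of the replicas $\av{\bar\theta_n1_{\mathcal B_{n+1}}}=\av{\bar\theta_{n+1}1_{\mathcal B_{n+1}}}$. Therefore \eqref{eq:rec}, together with $(\bar\theta_n-m)^2\geq0$, gives
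$$
p_{n+1}=r_n+\Big(m-\frac{m_k}{n}\Big)p_n\,,\qquad r_{n+1}\geq\Big(m-\frac{m_k}{n}\Big)r_n\,.
$$
By induction $r_n\geq0$ and $p_n\geq\prod_{l<n}(m-m_k/l)$, whence $\liminf_np_n^{1/n}\geq m$.

On the other hand, let $\mathcal D_n\supset\mathcal B_n$ be the event that the first $n$ replicas have pairwise different $\ell_i$. By \eqref{eq:GG},
$$
P_N(\mathcal D_{n+1})=P_N(\mathcal D_n)-\sum_{l\leq n}\av{1_{\mathcal D_n}1^i_{l,n+1}}=m_iP_N(\mathcal D_n)+o(1)\,.
$$
So $p_n\leq m_i^{n-1}$, which is impossible because $m_i<m$. This proves $\Delta_N(i,k)\to0$.

Now assume that all pairs of levels of different trees are bonds, and take any limit point of the law of $S$. If $m_i\leq m_k$, then almost surely $k\in S$ implies $i\in S$. For different trees we have just proved it, and within a tree the two events are nested from the start. The events $\{i\in S\}$ are thus nested and have probabilities $1-m_i$. Hence $S$ has the law of $\{i:m_i<\upsilon\}$, which is \eqref{eq:sync}.

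In the limit $S$ takes values in a chain of sets. Since $S(\sigma^1,\sigma^2)\cap S(\sigma^1,\sigma^3)\subset S(\sigma^2,\sigma^3)$, every limiting array of total overlaps is ultrametric. On the chain, each function of the total overlap is an affine combination of the indicators $1_{\{i\in S\}}$, so \eqref{eq:GG} gives all the Ghirlanda-Guerra identities. These two properties determine the law of the array from the law of one entry, and Ruelle cascades satisfy them \cite[Chapter 2]{book}.

ii) Here $t=0$. Let $G_0$ and $P^0_N$ denote the Gibbs measure and the joint law of the uncoupled model, and let $X:=\sum_eX_e$. Conditionally on the level variables, Jensen's inequality gives $\E\log G_0(e^X)\leq\frac12\sum_ev_e$, and then
$$
\E\exp\big(X(\sigma)+X(\sigma')-2\log G_0(e^X)\big)\geq e^{-\sum_ev_e}\,.
$$
So $P_N\geq e^{-\sum_ev_e}P_N^0$ on events concerning $S$. By hypothesis there are levels $i,k$ of different trees with $m_i,m_k\in(0,1)$. Under $P_N^0$ the trees are independent, so the defect tends to $\min\big((1-m_i)m_k,(1-m_k)m_i\big)>0$. Thus $\Delta_N(i,k)$ stays away from zero along any subsequence on which $z$ is bounded, and \eqref{eq:sync} fails.
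\end{proof}

\subsection{Typical energies}

From now on the hypotheses of Theorem \ref{T2} are in force. An event is {\em negligible} if its probability is at most $Ce^{-bz}$. We need to locate the energies of a replica up to errors $o(z)$. For this we use truncated first moments, as in the analysis of the GREM and of \cite{BK2}.

Let $F:=\{i:\beta_i<\beta\}$ be the set of frozen levels. For $i\in F$ the maximiser of \eqref{eq:BK} gives $m_i=\beta_i/\beta$, so that $2^{\varsigma_iN}=e^{m_i^2v_i/2}$. For a bond $e=\{i,k\}\subset F$ put $m_e:=\max(m_i,m_k)$. Let $\hat m_1<\dots<\hat m_r$ be the values of $m_i$ on $F$, and set $\Gamma_0:=\emptyset$ and $\Gamma_n:=\{i\in F:m_i\leq\hat m_n\}$.

A set $B\subset F$ is {\em closed} if it contains the ancestors of its elements. It has {\em rank} $n$ if $\Gamma_{n-1}\subsetneq B\subset\Gamma_n$. Sets having a rank are closed, and so is $S\cap F$. We centre the energies by
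$$
y_i:=X_i-m_iv_i+\frac{\log v_i}{2m_i}\,,\qquad h_e:=X_e-m_ev_e\,,\qquad E_B:=\sum_{i\in B}y_i+\sum_{e\subset B}\Big(h_e+\frac{m_ev_e}{2}\Big)\,.
$$
For closed $B$, the energy $E_B$ depends only on $\sigma_B:=(\mu_i)_{i\in B}$.

Let $Y(\sigma_F)$ be the sum over $(\mu_i)_{i\notin F}$ of the exponential of all the terms not contained in $F$, divided by its mean ($Y=1$ if $F=I$). It is independent of the variables $y,h$. The marginal of the Gibbs measure on the frozen levels is
$$
G(\sigma_F)=\frac{e^{E_F}Y(\sigma_F)}{\hat Z}\,,\qquad\hat Z:=\sum_{\sigma_F}e^{E_F}Y(\sigma_F)\,.
$$

\begin{lemma}\label{L2}
For every $\eps>0$, outside a negligible event the first replica satisfies:
\begin{enumerate}[a)]
\item $|h_e|\leq\eps z$ for every bond $e\subset F$;
\item $E_{\Gamma_n}\geq-\eps z$ and $E_B\leq\eps z$ for every $n$ and every $B$ of rank $n$;
\item $E_{S\cap F}\geq-\eps z$.
\end{enumerate}
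\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$. It will be chosen small in terms of $\eps$.

\smallskip
{\em Step 1: lower bounds.} We show that outside a negligible event
\begin{equation}\label{eq:low}
\max_{\sigma_B}E_B\geq-\delta z\quad\text{for all closed }B\,,\qquad\hat Z\geq e^{-\delta z}\,.
\end{equation}
List the levels of $B$ in order of non-decreasing $m_i$, so that ancestors come first. Choose the $\mu_i$ one after the other, each maximising the increment of the energy.

At the level $i$, let $w=O(z)$ be the total variance of the bonds joining $i$ to the earlier levels. All of them have $m_e=m_i$. Given the previous choices, we are maximising over $e^{m_i^2v_i/2}$ independent centred Gaussians of variance $v_i+w$. The increment exceeds $-\delta z$ if one of them exceeds $m_i(v_i+w)-s$, where
$$
s:=\frac{m_iw}{2}+\delta z+\frac{\log v_i}{2m_i}\,.
$$
Since $1\ll z\ll N$, we have $s=o(N)$ and $s^2/N=o(z)$. By the usual Gaussian tail estimate, the mean number of exceedances is at least
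$$
\frac b{\sqrt{v_i}}\exp\Big(-\frac{m_i^2w}{2}+m_is-o(z)\Big)=b\,e^{m_i\delta z-o(z)}\,.
$$
So the probability that there is none is negligible. As $\delta$ is arbitrary, the first claim follows.

For the second claim it suffices to prove $\E|Y(\sigma_F)-1|\leq Ce^{-bN}$, because $Y$ is independent of the maximiser of $E_F$. Add the levels outside $F$ one at a time, ancestors first, each with its bonds to the levels already present. Adding the level $i$ multiplies each term of the normalised sum by a factor independent of that term. This factor $W$ is an average of $e^{\beta_i^2a_iN/2}$ independent lognormal variables with mean one and logarithmic variance $v_i+O(z)$. So the sum changes by at most $\E|W-1|$ in $L^1$. For $\tau\in(0,1)$ the von Bahr-Esseen inequality \cite{vBE} gives
$$
\E|W-1|^{1+\tau}\leq C\exp\Big(-\frac{\tau a_iN}{2}\big(\beta_i^2-(1+\tau)\beta^2+o(1)\big)\Big)\,.
$$
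This is exponentially small for small $\tau$, since $\beta_i>\beta$.

\smallskip
{\em Step 2: upper bounds.} The density of $y_i$, multiplied by $2^{\varsigma_iN}$, is at most $Ce^{-m_iy_i}$. The density of $h_e$ equals $e^{-m_e(h_e+m_ev_e/2)}$ times the centred Gaussian density of variance $v_e$. Let $\gamma(dh)$ be the product of these centred Gaussian laws. For $B$ of rank $n$, summation by parts shows that the mean number of $\sigma_B$ with variables in $dy\,dh$ is at most
\begin{equation}\label{eq:int}
C\exp\Big(-\hat m_nE_B+\sum_{l<n}(\hat m_{l+1}-\hat m_l)E_{\Gamma_l}\Big)\,dy\,\gamma(dh)\,.
\end{equation}

For $i\in F$, let $u_i$ be the sum of $y$ over $i$ and its ancestors. Fix a tree and label its frozen levels $1,2,\dots$. The mean number of vertices at depth $j$ with $u_1,\dots,u_{j-1}\leq z<u_j$ is at most the integral over this region of $C\exp(-m_ju_j+\sum_{l<j}(m_{l+1}-m_l)u_l)$, which is $Ce^{-m_1z}$. So outside a negligible event every configuration lies in $U:=\{u_i\leq z\ \forall i\}$.

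For $B$ of rank $n$ put $D_B:=|E_B-\delta z|+\sum_{l<n}|E_{\Gamma_l}-\delta z|$. Each $i\in B$ is the deepest level of its tree in one of the sets $B'\in\{\Gamma_1,\dots,\Gamma_{n-1},B\}$. On $U$ we then have
$$
z\geq u_i\geq\sum_{k\in B'}y_k-Mz\geq-C(z+|h|+D_B)\,.
$$
Thus $|y|\leq C(z+|h|+D_B)$ on $U$, and for each fixed $b>0$
\begin{equation}\label{eq:poly}
\int_Ue^{-bD_B}\,dy\leq C(z+|h|)^{|I|}\,.
\end{equation}
In the region where $E_{\Gamma_l}\leq\delta z$ for $l<n$ and $E_B>\delta z$, the exponent in \eqref{eq:int} is at most $-\hat m_1\delta z-bD_B$. By \eqref{eq:poly}, the mean number of $\sigma_B$ in $U$ and in this region is at most $Cz^{|I|}e^{-\hat m_1\delta z}$.

Let $\Omega$ be the event that \eqref{eq:low} holds, that all configurations lie in $U$, and that all of them satisfy $E_B\leq\delta z$ for every $B$ having a rank. Considering the smallest rank at which the last condition fails, we conclude that $\Omega^c$ is negligible.

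\smallskip
{\em Step 3: the first replica.} Fix $p\in(\hat m_r,1)$ and set $\hat m_{r+1}:=p$. Let $\mathcal C:=U\cap\{E_{\Gamma_l}\leq\delta z\ \forall l\}$, and let $\mathcal B$ be a Borel set of values of $(y,h)$. Let $\mathcal A(\sigma_F)$ be events such that the pair $(Y(\sigma_F),1_{\mathcal A(\sigma_F)})$ is independent of the variables $(y,h)$ of $\sigma_F$.

H\"older's inequality gives $\E[Y^p1_{\mathcal A}]\leq\PP(\mathcal A)^{1-p}$. On $\mathcal C$ we have $\sum_{l\leq r}(\hat m_{l+1}-\hat m_l)E_{\Gamma_l}\leq\delta z-bD_F$, with $b$ independent of $\delta$. Hence by \eqref{eq:int}
\begin{equation}\label{eq:frac}
\E\sum_{\sigma_F}\big(e^{E_F}Y\big)^p1_{\{(y,h)\in\mathcal B\cap\mathcal C\}}1_{\mathcal A}\leq Ce^{\delta z}\max_{\sigma_F}\PP(\mathcal A(\sigma_F))^{1-p}\int_{\mathcal B\cap\mathcal C}e^{-bD_F}\,dy\,\gamma(dh)\,.
\end{equation}
With no restriction $\mathcal A,\mathcal B$, this and \eqref{eq:poly} yield $\E[\hat Z^p1_\Omega]\leq Cz^{|I|}e^{\delta z}$. As $\delta$ is arbitrary, Markov's inequality shows that
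\begin{equation}\label{eq:up}
\{\hat Z>e^{\eps'z}\}\quad\text{is negligible for every }\eps'>0\,.
\end{equation}

On $\Omega$ we have $G\leq G^p\leq e^{\delta z}(e^{E_F}Y)^p$. Therefore
\begin{equation}\label{eq:gibbs}
P_N\big(\Omega,\ (y,h)\in\mathcal B,\ \mathcal A\big)\leq e^{\delta z}\times\big(\text{right-hand side of }\eqref{eq:frac}\big)\,.
\end{equation}
Take $\mathcal B=\{|h_e|>\eps z\}$ or $\mathcal B=\{E_{\Gamma_n}<-\eps z\}$. In the first case we use the Gaussian tail of $\gamma$, and in the second the bound $D_F\geq\eps z$. By \eqref{eq:poly} the integral in \eqref{eq:frac} is then at most $Ce^{-b_\eps z}$, with $b_\eps>0$ independent of $\delta$. Choosing $\delta<\min(\eps,b_\eps/4)$ proves a) and b).

\smallskip
{\em Step 4: the second replica.} For closed $B$ let
$$
W_B(\sigma_F):=\sum_{\sigma'_F\,:\,S(\sigma,\sigma')\cap F=B}e^{E_F(\sigma')-E_B(\sigma')}\,Y(\sigma'_F)\,.
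$$
Given the disorder and the first replica, the event $S\cap F=B$ has probability $e^{E_B}W_B/\hat Z$.

We have $W_B(\sigma_F)\leq\overline W_B(\sigma_B)$, where $\overline W_B$ is the same sum over all the extensions of $\sigma_B$. The family $\overline W_B(\cdot)$ is independent of the levels and bonds contained in $B$, and the law of $\overline W_B(\sigma_B)$ does not depend on $\sigma_B$. So $\overline W_B(\sigma_B)$ has the same law as $\overline W_B$ evaluated at the maximiser of $E_B$, and the latter is at most $\hat Ze^{-\max E_B}$. By \eqref{eq:low} and \eqref{eq:up}, the event $\mathcal A(\sigma_F):=\{W_B(\sigma_F)>e^{\eps z/3}\}$ has probability at most $Ce^{-b'_\eps z}$, with $b'_\eps>0$ depending on $\eps$ but not on the $\delta$ of Step 3.

Neither $W_B(\sigma_F)$ nor $Y(\sigma_F)$ involves the variables $(y,h)$ of $\sigma_F$. So \eqref{eq:gibbs} applies, and for small $\delta$ it shows that the first replica has $W_B\leq e^{\eps z/3}$ outside a negligible event. If in addition $\hat Z\geq e^{-\eps z/3}$ and $E_B<-\eps z$, the conditional probability of $S\cap F=B$ is at most $e^{-\eps z/3}$. Summing over $B$ proves c).
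\end{proof}

\subsection{The defect}

\begin{proof}[Proof of Theorem \ref{T2}]
{\em Step 1: localisation on the faces.} If $A$ is a subset of a cluster contained in $\Gamma_n\setminus\Gamma_{n-1}$, put $\xi(A):=E_{\Gamma_{n-1}\cup A}-E_{\Gamma_{n-1}}$. For every closed $B$,
\begin{equation}\label{eq:dec}
E_B=\sum_{V'}\xi(B\cap V')-{\sum_e}^*\Big(h_e+\frac{m_ev_e}{2}\Big)\,.
\end{equation}
Here $V'$ runs over the clusters in $F$, and the starred sum runs over the bonds $\{i,k\}$ with $k\in B$, $i\notin B$ and $m_i<m_k$.

Take $\eps$ small and work on the event of Lemma \ref{L2}. Every $\xi(A)$ is at most $2\eps z$, and every term of the starred sum is at least $bz$, with $b$ independent of $\eps$. For $B=F$ and for $B=S\cap F$, the left-hand side of \eqref{eq:dec} is at least $-\eps z$. Two consequences follow. First, the starred sum is empty for $B=S\cap F$, which proves the last assertion of the theorem. Second,
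\begin{equation}\label{eq:xi}
\xi(V)\geq-C\eps z\,,\qquad\xi(S\cap V)\geq-C\eps z\,.
\end{equation}

Let $m:=\beta_V/\beta$ and $L:=\beta\beta_Vz/2$. Define the vector of the losses of the first replica by
$$
\eta_i:=-\frac{y_i}{L}-d_i\,,\qquad i\in V\,.
$$
Each bond occurring in $\xi(A)$ has $m_ev_e/2=Lc_e$. So $\xi(A)=L(c(A)-\eta_A)+O(\eps z)$ for $A\subset V$. We obtain $\eta_A\geq c(A)-C\eps$ for all $A$, and by \eqref{eq:xi} also $\eta_A\leq c(A)+C\eps$ for $A=V$ and for $A=S\cap V$. These inequalities define compact sets which decrease to $\Pi_{S\cap V}$ as $\eps\downarrow0$, where $\Pi_\emptyset=\Pi_V=\Pi$. Hence
\begin{equation}\label{eq:loc}
\{\dist(\eta,\Pi_{S\cap V})>\eps\}\quad\text{is negligible for every }\eps>0\,.
\end{equation}
Note that negligible events have probability $o(1/L)$.

\smallskip
{\em Step 2: a divergence identity.} Let $\Phi=(\Phi_i(\eta))_{i\in V}$ be a smooth vector field with compact support, and put $\Phi_A:=\sum_{i\in A}\Phi_i$. We assume $\Phi_V=0$, so that $\Phi$ is tangent to the hyperplane of $\Pi$. By \eqref{eq:ibp},
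$$
\av{\theta^1_i\Phi_i}=\av{\Phi_i1_{\{i\notin S\}}}-\frac1L\av{\partial_i\Phi_i}\,,\qquad\text{where}\quad\theta_i^1=m-\frac{L}{v_i}(\eta_i+d_i)+O\Big(\frac{\log N}{N}\Big)\,.
$$
We sum over $i\in V$ and multiply by $L$. The term in $m$ cancels because $\Phi_V=0$. With $\lambda_N:=z^2/N$ we have $L^2(\eta_i+d_i)/v_i=\lambda_N\partial_iQ$, and we get
\begin{equation}\label{eq:div}
L\av{\Phi_{S\cap V}}=\av{\lambda_N\Phi\cdot\nabla Q-\dive\Phi}+O\Big(\frac{z\log N}{N}\Big)\av{|\Phi|}\,.
\end{equation}
Only proper values of $S\cap V$ contribute to the left-hand side.

For $\eta^0$ in the relative interior of $\Pi$, let $\Phi^0$ be a field as above which near $\Pi$ equals $\eta^0-\pi\eta$. Here $\pi$ is the orthogonal projection on the hyperplane of $\Pi$. For proper $A$,
\begin{equation}\label{eq:pos}
\Phi^0_A=\eta^0_A-c(A)>0\qquad\text{on }\Pi_A\,.
\end{equation}

\smallskip
{\em Step 3: proof of i) and ii).} Let $\lambda_N\to\lambda\in[0,\infty)$, so that the error in \eqref{eq:div} is $o(1)$. Taking $\Phi=\Phi^0$ and using \eqref{eq:loc} and \eqref{eq:pos}, we see that $L\,P_N(S\cap V=A)$ is bounded for every proper $A$. By \eqref{eq:loc} again, the measures
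$$
e^{\lambda Q}1_{\{\dist(\eta,\Pi)\leq1\}}\,P_N(d\eta)\,,\qquad L\,e^{\lambda Q}1_{\{\dist(\eta,\Pi)\leq1\}}\,P_N(d\eta,\ S\cap V=A)
$$
converge weakly along subsequences to finite measures $\rho$ on $\Pi$ and $\nu_A$ on $\Pi_A$. We have $\int e^{-\lambda Q}d\rho=1$, and $L\,P_N(S\cap V=A)\to\int e^{-\lambda Q}d\nu_A$ along the subsequence. Applying \eqref{eq:div} to $e^{\lambda Q}\Phi$ gives
\begin{equation}\label{eq:lim}
\sum_{A\text{ proper}}\int\Phi_A\,d\nu_A=-\int\dive\Phi\,d\rho\,.
\end{equation}

So, within the hyperplane of $\Pi$, the distributional gradient of $\rho$ is a finite measure carried by the boundary of $\Pi$. A measure with such a gradient is a function of bounded variation, and this function is constant in the interior of $\Pi$. Therefore
$$
\rho=\mathsf c\,1_\Pi\,d\eta\,,\qquad\mathsf c^{-1}=\int_\Pi e^{-\lambda Q}d\eta\,.
$$

Let $\Sigma$ be the set of points lying in $\Pi_A\cap\Pi_{A'}$ for two distinct proper sets $A,A'$. If $A'=V\setminus A$ this intersection is empty, because $c(A)+c(A')<c(V)$. Otherwise $1_A,1_{A'},1_V$ are linearly independent. Hence $\Sigma$ is null for each measure $d_A\eta$.

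For a given face we can take $\eta_A$ as one of the coordinates, by a change of variables of determinant $\pm1$. The divergence theorem then reads $-\int_\Pi\dive\Phi\,d\eta=\sum_A\int_{\Pi_A}\Phi_A\,d_A\eta$, and \eqref{eq:lim} becomes
$$
\sum_{A\text{ proper}}\int_{\Pi_A}\Phi_A\,\big(d\nu_A-\mathsf c\,d_A\eta\big)=0\,.
$$
This is an identity between finite vector measures, so it extends to bounded Borel fields with $\Phi_V=0$. The choice $\Phi=1_\Sigma\Phi^0$ and \eqref{eq:pos} show that $\nu_A(\Sigma)=0$ for all proper $A$. The choice $\Phi=1_{\mathcal B}\Phi^0$, with $\mathcal B\subset\Pi_A\setminus\Sigma$, then gives $\nu_A=\mathsf c\,d_A\eta$.

The limit does not depend on the subsequence, so \eqref{eq:cross} holds for every $\lambda\in[0,\infty)$. For $\lambda=0$ it is the first formula of \eqref{eq:res}, by \eqref{eq:vol}. Summing over $A$ and using \eqref{eq:kirch}, both $L\,P_N(i\in S,k\notin S)$ and $L\,P_N(k\in S,i\notin S)$ tend to $R_{ik}$. This is the second formula.

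\smallskip
{\em Step 4: proof of iii).} Let $\lambda_N\to\infty$, so that $z\log N/N=o(\lambda_N)$ and $\lambda_N=o(z)$. Let $\eta^*$ be the unique minimiser of $Q$ on $\Pi$. Take a smooth $\chi$ with values in $[0,1]$ which vanishes near $\eta^*$, and choose the interior point $\eta^0$ so close to $\eta^*$ that $Q>Q(\eta^0)$ on $\Pi\cap\supp\chi$. By convexity $\Phi^0\cdot\nabla Q\leq Q(\eta^0)-Q<0$ on this compact set. We insert $\Phi=\chi\Phi^0$ in \eqref{eq:div} and use \eqref{eq:loc} and \eqref{eq:pos}:
$$
L\av{\chi\,1_{\{S\cap V\text{ proper}\}}}+\lambda_N\av{\chi}\leq C\,P_N(\eta\in\supp\chi)+o(1)\,.
$$
In particular $\av{\chi}\to0$ for every such $\chi$, so $\eta\to\eta^*$ in probability. But then the right-hand side tends to zero. Choosing $\chi=1$ near $\Pi_A$, we conclude that $L\,P_N(S\cap V=A)\to0$ for every proper $A$ with $\eta^*\notin\Pi_A$.

Finally let $\{i,k\}\subset V$ be a bond, and represent $\eta^*$ as in \eqref{eq:zono}. If $\eta^*\in\Pi_A$ for some $A$ containing $i$ but not $k$, the bond gives all its weight to $k$. If this happens for some $A$ containing $k$ but not $i$, it gives all its weight to $i$. The two cases exclude each other. So at least one of $P_N(i\in S,k\notin S)$ and $P_N(k\in S,i\notin S)$ is $o(1/z)$, and therefore so is $\Delta_N(i,k)$.
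\end{proof}

\end{document}
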